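\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}
\begin{center}
{\bf Splitting of symplectic singularities along Du Val leaves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{center}
{\bf \S 1. Introduction}
\end{center}

Following Beauville [Be], we call a normal complex variety $X$ {\em symplectic} when $X_{reg}$ carries a symplectic form $\omega$ whose pull-back to a resolution is regular. We call $X$ {\em conical} when $X=\mathrm{Spec}\,R$ with $R=\oplus_{d\ge 0}R_d$, $R_0=\mathbf C$, and $\omega$ is homogeneous of weight $l>0$. After doubling the degrees we may assume that $l$ is even.

Kaledin [Ka 1] proved that $X$ has finitely many symplectic leaves, and that at each point $X$ is formally the product of the leaf and a transversal slice. His theorem does not say what becomes of this product on the boundary of the leaf. Does the closure of the leaf stay normal? Does the product extend across the boundary? Do the leaf and its family of slices determine $X$? We treat these questions for leaves of codimension two.

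Let $Z$ be an irreducible component of $\mathrm{Sing}(X)$ with $\mathrm{Codim}_XZ=2$. Its open leaf $S$ consists of the points of $Z$ at which the reduced variety $\mathrm{Sing}(X)$ is smooth. The slice along $S$ is a Du Val singularity $\Sigma=\mathbf C^2/G$ with $G\subset SL_2$. We put
$$b:=\mathrm{Codim}_Z(Z-S).$$
This is an even number. When $X$ is conical we always assume that $S\neq Z$, or equivalently that the vertex is not in $S$.

The group $K:=N_{SL_2}(G)/G$ acts on $\Sigma$. It is $PGL_2$ in type $A_1$, and an extension of $\mathbf Z/2\mathbf Z$ by $\mathbf G_m$ in type $A_{k-1}$ with $k\ge 3$. It is finite in types $D$ and $E$, and trivial in types $E_7$ and $E_8$. The slices along $S$ define a principal $K$-bundle $P\to S$ (see \S 2). Our result is the following.
\vspace{0.2cm}

{\bf Main Theorem}. {\em Let $X$ be a conical symplectic variety.}

(i) {\em The non-normal locus of $Z$ is empty or has pure codimension two in $Z$. If $b\ge 4$, then $Z$ is normal, and it is the only component of $\mathrm{Sing}(X)$ of codimension two.}

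(ii) {\em If $\Sigma$ is of type $D$ or $E$ and $b\ge 4$, then there is an isomorphism of graded Poisson varieties
$$X\cong (Z'\times\Sigma)/\Gamma .$$
Here $\Gamma\subset K$ is the monodromy group of $P$, and $Z'\to Z$ is the corresponding Galois cover.}

(iii) {\em If $\Sigma$ is of type $A_{k-1}$ with $k\ge3$ and $b\ge 6$, then $X$ has a cover $X'$ of degree at most two, \'etale in codimension one, which is a Hamiltonian reduction
$$X'\cong (C\times\Sigma)/\!/\!/\mathbf G_m .$$
Here $C$ is an affine symplectic variety with a Hamiltonian $\mathbf G_m$-action, and $C/\!/\!/\mathbf G_m$ is the preimage $Z'$ of $Z$. In particular, the rotation of the slices extends to a Hamiltonian $\mathbf G_m$-action on $X'$ fixing $Z'$ pointwise.}

(iv) {\em In every type, a conical symplectic variety with $b\ge 6$ is determined by the symplectic manifold $S$ and the bundle $P$, taken with their $\mathbf C^*$-actions.}

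(v) {\em If $X$ has a crepant projective resolution, then $\Gamma=1$ in} (ii) {\em and $X'=X$ in} (iii).
\vspace{0.2cm}

For instance, if $X$ has $E_8$-singularities along $Z$ and $\mathrm{Sing}(X)$ is smooth in codimension two, then $X$ is simply $Z\times\Sigma$. Nothing is assumed about $X$ over $Z-S$. The first assertion of (i) holds for any symplectic variety, and the others apply to any symplectic singularity after completion (Remark 13). The bounds on $b$ cannot be lowered (Examples 14 and 15).

In type $A$ one cannot expect a product, however large $b$ is.
\vspace{0.2cm}

{\bf Example}. For $n,k\ge2$ put
$$X:=\{(a_{ij})_{0\le i,j\le n};\ \mathrm{rank}(a_{ij})\le 1,\ a_{00}=(a_{11}+\dots+a_{nn})^k\}.$$
This variety has dimension $2n$. Its singular locus $Z$ is the locus where the $0$-th row and the $0$-th column vanish, that is, the minimal nilpotent orbit closure of $\mathfrak{sl}_n$. Thus $b=2n-2$. The slice is $\Sigma=\{xy=z^k\}$. Write
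$$a_{ij}=p_iq_j,\quad a_{i0}=p_ix,\quad a_{0j}=yq_j,\quad a_{00}=xy\qquad(1\le i,j\le n).$$
Then $X$ is the quotient of the hypersurface $\{\sum p_iq_i=z\}\subset\mathbf C^{2n}\times\Sigma$ by the $\mathbf G_m$-action with weight $1$ on $p_i,y$ and weight $-1$ on $q_j,x$. This is a Hamiltonian reduction of the shape described in (iii), with $C=\mathbf C^{2n}$.
\vspace{0.3cm}

The proof has two steps. We first show, on a suitably chosen $\mathbf Q$-factorial terminalization, that every homogeneous formal function along $S$ extends to $X$. We then classify the formal neighborhoods of $S$. Because of the Poisson structure, the obstructions lie in the cohomology of Hamiltonian functions, and this vanishes for the same reason as in the first step.

The local product structure along $S$ and its monodromy are studied in [Na 2]. Extending functions by vanishing theorems on a resolution is a classical method for proving normality of nilpotent orbit closures; see [Br] and [So]. For the classical Lie algebras, Kraft and Procesi [K-P] showed that non-normality is detected in codimension two. The model in (iii) is an algebraic form of minimal coupling (cf. [Vo] for $C^\infty$ Poisson manifolds), and $C/\!/\mathbf G_m$ plays the role of Kaledin's twistor deformation [Ka 2] of $Z'$. Four-dimensional contractions, where $b=2$, are studied in [A-W], and isolated singularities with a symplectic resolution are classified in [L-L].

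We do not classify the case $b=2$, we do not treat leaves of higher codimension, and in type $A_1$ we do not determine which bundles $P$ occur.
\vspace{0.2cm}

\begin{center}
{\bf \S 2. Proof of Main Theorem}
\end{center}

We use the following result throughout.
\vspace{0.2cm}

{\bf Theorem} ([Ka 1, Theorems 2.3 and 2.5]). {\em Stratify a symplectic variety $X$ by $X\supset \mathrm{Sing}(X)\supset\mathrm{Sing}(\mathrm{Sing}(X))\supset\cdots$. The connected components of the strata are the symplectic leaves. The normalization of the closure of a leaf is a symplectic variety. At each point, $X$ is formally the product of the leaf and a transversal slice.}
\vspace{0.2cm}

Recall also that symplectic varieties have rational Gorenstein singularities [Be]. By [BCHM] a symplectic variety $V$ has a $\mathbf Q$-factorial terminalization $\pi:Y\to V$, which is projective and crepant, and $Y$ is again symplectic. The next lemma is the usual semismallness (cf. [Na 1], [Ka 1]) in the range we need.
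\vspace{0.2cm}

{\bf Lemma 1}. {\em If $F\subset Y$ is an irreducible closed subset of codimension $c\le 3$, then $\mathrm{Codim}_V\pi(F)\le 2c$.}
\vspace{0.2cm}

{\em Proof}. The singular locus of $Y$ has codimension at least $3$, and its components have even codimension. Hence $F$ meets $Y_{reg}$. Take a smooth dense open subset $F^\circ\subset F\cap Y_{reg}$ mapping into the smooth locus $T$ of $\pi(F)$. The restriction of the symplectic form of $Y$ to $F^\circ$ has rank at least $\dim Y-2c$.

By [Ke, Theorem 5.2], reflexive forms on klt varieties can be pulled back functorially along all morphisms, compatibly with the usual pull-back. So this restriction is the pull-back of the symplectic form of $V$ along $F^\circ\to T\to V$. Its rank is therefore at most $\dim T$. Q.E.D.
\vspace{0.2cm}

{\bf Lemma 2}. {\em Assume that $V$ is affine. Let $M$ be a Weil divisor on $Y$ such that $\mathcal O_Y(M)$ is generated by global sections in codimension one, and put $\mathcal M:=\pi_*\mathcal O_Y(M)$. Let $B\subset V$ be closed. Then}
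$$H^1(V-B,\mathcal M)=0\ \ \mbox{\em if }\ \mathrm{Codim}_VB\ge5,$$
$$H^2(V-B,\mathcal M)=0\ \ \mbox{\em if }\ \mathrm{Codim}_VB\ge7 .$$

{\em Proof}. The divisor $M$ is movable, so it becomes nef on another $\mathbf Q$-factorial terminalization after finitely many flops ([BCHM]; for the conical case see [Na 3, Lemma 6 and Remark 10]). Flops do not change $\mathcal M$. We may thus assume that $M$ is $\pi$-nef.

Since $K_Y$ is trivial, the Kawamata--Viehweg theorem [KMM, Theorem 1-2-5 and Remark 1-2-6] gives $R^i\pi_*\mathcal O_Y(M)=0$ for $i>0$. Consequently
$$H^i(V-B,\mathcal M)=H^i(Y-\pi^{-1}(B),\mathcal O_Y(M))=H^{i+1}_{\pi^{-1}(B)}(Y,\mathcal O_Y(M))$$
for $i>0$. The sheaf $\mathcal O_Y(M)$ is Cohen--Macaulay by [K-M, Corollary 5.25]. By Lemma 1, $\pi^{-1}(B)$ has codimension at least $3$ in the first case and at least $4$ in the second. So the local cohomology vanishes. Q.E.D.
\vspace{0.2cm}

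In the next two statements $X=\mathrm{Spec}\,R$ is any affine symplectic variety. Let $I$ be the ideal of $Z$ and $I^{(j)}$ its $j$-th symbolic power. The product decomposition shows that $I^{(j)}=I^j$ along $S$.
\vspace{0.2cm}

{\bf Proposition 3}. {\em Let $B\subset Z$ be closed and let $j\ge0$.}

(a) {\em If $\mathrm{Codim}_ZB\ge3$, then $R/I^{(j)}\cong H^0(X-B,\mathcal O_X/I^{(j)})$.}

(b) {\em If $\mathrm{Codim}_ZB\ge5$, then $H^1(X-B,I^{(j)}/I^{(j+1)})=0$.}
\vspace{0.2cm}

{\em Proof}. Let $\pi:Y\to X$ be a $\mathbf Q$-factorial terminalization. Over the generic point of $Z$ it is the minimal resolution of a Du Val singularity. Let $D\subset Y$ be the closure of its fundamental cycle. Over this generic point we have $I\mathcal O_Y=\mathcal O_Y(-D)$ and $\pi_*\mathcal O_Y(-jD)=I^j$ ([Ar 1], [Li]). All components of $D$ dominate $Z$, so
$$\pi_*\mathcal O_Y(-jD)=I^{(j)}.$$
By Lemma 1, a prime divisor of $Y$ either dominates $Z$ or is not mapped into $Z$. In both cases $I^j$ generates $\mathcal O_Y(-jD)$ at its generic point. Thus Lemma 2 applies to $I^{(j)}$. Both assertions now follow from the long exact cohomology sequences, since $H^0(X-B,\mathcal O_X)=R$. Q.E.D.
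\vspace{0.2cm}

{\bf Corollary 4}. {\em The non-normal locus of $Z$ is empty or has pure codimension two in $Z$. If $X$ is conical and $b\ge4$, then $\mathrm{Sing}(X)$ has no other component of codimension two.}
\vspace{0.2cm}

{\em Proof}. The non-normal locus $B$ lies in $Z-S$, so it has codimension at least two. Suppose that one of its components has codimension at least three. After shrinking $X$ we may assume that $B$ is this component. Proposition 3 (a) with $j=1$ gives $\mathbf C[Z]=H^0(Z-B,\mathcal O_Z)$. The right-hand side is a normal ring, a contradiction.

For the second assertion choose $Y$ so that $-D$ is $\pi$-nef. The vertex $0$ lies in $\pi(D)$, so the negativity lemma [K-M, Lemma 3.39] gives $\pi^{-1}(0)\subset\mathrm{Supp}\,D$. Let $Z_2$ be another component of codimension two, and let $E$ be a prime divisor dominating it. Then $E$ meets $\pi^{-1}(0)$, hence $D$. As $Y$ is $\mathbf Q$-factorial, $E\cap D$ has codimension two. Its image lies in $Z\cap Z_2\subset Z-S$, which has codimension at least $6$ in $X$. This contradicts Lemma 1. Q.E.D.
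\vspace{0.2cm}

From now on $X$ is conical. Let $\mathcal A:=\varprojlim\mathcal O_X/I^j|_S$ be the structure sheaf of the formal neighborhood of $S$. We regard it as a sheaf in the \'etale topology of $S$. Let $u,v$ be coordinates on $\mathbf C^2$ of degree $l/2$ with $\{u,v\}=1$. For an \'etale map $U\to S$ with $U$ affine, we give $\mathcal O(U)[[u,v]]$ the product Poisson structure.

The following is an equivariant form of Weinstein's splitting [We]; compare [Ka 1] and [Na 2].
\vspace{0.2cm}

{\bf Lemma 5}. {\em There is a covering of $S$ by $\mathbf C^*$-equivariant \'etale maps $U\to S$, with $U$ affine, and there are equivariant Poisson isomorphisms
$$\mathcal A(U)\cong\mathcal O(U)[[u,v]]^G$$
inducing the identity on $\mathcal O(U)$.}
\vspace{0.2cm}

{\em Proof}. Let $p\in S$, and take a homogeneous $f\in R$ of positive degree with $f(p)=1$. The action map $\{f=1\}\times\mathbf C^*\to X$ is \'etale. Since $f|_S$ is a submersion at $p$, the hypersurface $\{f=1\}$ is formally the product of $\Sigma$ and a smooth germ. By Artin approximation [Ar 2], the same is true \'etale locally.

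We thus get a smooth affine $G$-variety $V=V_0\times\mathbf C^*$ and an equivariant \'etale map $V/G\to X$ whose image contains $p$. The fixed locus $U:=V^G$ is \'etale over $S$, and $G$ acts freely on $V-U$. The form $\omega$ extends to a symplectic form on $V$, for which $U$ is a symplectic submanifold. Let $J$ be the ideal of $U$. After shrinking $V_0$ and extracting a square root of a unit, we find generators $u,v$ of $J$ of degree $l/2$ which span the standard representation of $G$ and satisfy $\{u,v\}\equiv1 \bmod J$.

Suppose that $\{u,v\}=1+g$ with $g\in J^i$, $i\ge1$. Then $g$ is $G$-invariant of degree $0$. Put $e:=g/(i+2)$. By Euler's identity,
$$\{(1-e)u,(1-e)v\}\equiv 1+g-2e-ie=1 \pmod{J^{i+1}}.$$
Iterating, we obtain $u,v$ with $\{u,v\}=1$ in the $J$-adic completion of $\mathcal O(V)$.

The derivations $\partial_u:=\{\cdot,v\}$ and $\partial_v:=\{u,\cdot\}$ now commute. By Taylor's formula the completion equals $A_0[[u,v]]$, where $A_0$ is their common kernel. The algebra $A_0$ is closed under the bracket and maps isomorphically onto $\mathcal O(U)$. In particular $G$ acts trivially on it. We conclude by taking $G$-invariants. Q.E.D.
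\vspace{0.2cm}

We call these isomorphisms {\em charts}. In a chart, let $\mathcal F^j$ be the ideal of invariant series of order at least $j$ in $u,v$. We have $\{\mathcal F^i,\mathcal F^j\}\subset\mathcal F^{i+j-2}$.
\vspace{0.2cm}

{\bf Lemma 6}. {\em Let $\phi$ be a continuous Poisson automorphism of $\mathcal O(U)[[u,v]]^G$ inducing the identity on $\mathcal O(U)$.}

(a) {\em $\phi$ preserves the ideals $\mathcal F^j$, and acts on the associated graded algebra $\mathcal O(U)\otimes\mathbf C[\Sigma]$ through a morphism $U\to K$.}

(b) {\em If this morphism is trivial, then $\phi=\exp\{h,\cdot\}$ for a unique $h\in\mathcal F^3$. If $\phi$ is also $\mathbf C^*$-equivariant, then $h$ has degree $l$.}

(c) {\em Every $\mathbf C^*$-invariant morphism $U\to K$ comes from an equivariant $\phi$, after passing to an equivariant \'etale covering of $U$.}
\vspace{0.2cm}

{\em Proof}. Put $A:=\mathcal O(U)[[u,v]]$ and $J:=(u,v)$. Form the fibre product of $\mathrm{Spec}\,A\to\mathrm{Spec}\,A^G$ with its twist by $\phi$, and normalize it. The result is finite over each factor and \'etale outside $V(J)$. By purity of the branch locus it is \'etale everywhere. Hence, after replacing $U$ by a finite \'etale cover, $\phi$ lifts to an automorphism $\tilde\phi$ of $A$. The lift is Poisson, preserves $J$, and normalizes $G$. It therefore acts on $J/J^2$ through a morphism $U\to N_{SL_2}(G)$. Its class modulo $G$ does not depend on the lift. This proves (a).

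In (b) we can choose $\tilde\phi$ acting trivially on $J/J^2$. It then commutes with $G$. Since invariant series have no linear terms, $\tilde\phi-1$ maps $\mathcal O(U)$ into $J^2$. Thus $\xi:=\log\tilde\phi$ is a well-defined derivation preserving the bracket, and it maps $u$, $v$ and $\mathcal O(U)$ into $J^2$.

Applying $\xi$ to $\{u,v\}=1$ gives $\partial_u\xi(u)+\partial_v\xi(v)=0$. So there is a unique $h\in J$ with $\{h,u\}=\xi(u)$ and $\{h,v\}=\xi(v)$, and it lies in $J^3$. The derivation $\xi-\{h,\cdot\}$ kills $u$ and $v$, so it preserves their centralizer $\mathcal O(U)$. It also maps $\mathcal O(U)$ into $J$. Hence it is zero. By uniqueness, $h$ is $G$-invariant, descends to the original $U$, and has degree $l$ in the equivariant case.

For (c), lift the morphism to $N_{SL_2}(G)$ and apply it to the pair $(u,v)$. The correction procedure in the proof of Lemma 5 turns the new pair into a chart without changing it modulo $J^2$. Q.E.D.
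\vspace{0.2cm}

By Lemma 6 the $\mathcal F^j$ glue to ideals of $\mathcal A$, and the transitions between charts define a $\mathbf C^*$-equivariant principal $K$-bundle. This is the bundle $P$ of the Introduction. The quotient
$$\mathcal S_j:=\mathcal F^j/\mathcal F^{j+1}$$
is the vector bundle associated with $P$ and the space of $G$-invariant forms of degree $j$ in $u,v$. The filtrations $\{\mathcal F^j\}$ and $\{I^j\}$ are cofinal.

By a {\em thickening} of $S$ we mean any equivariant sheaf of complete Poisson algebras, with a projection to $\mathcal O_S$, that admits charts. It has its own bundle $P$.
\vspace{0.2cm}

{\bf Lemma 7}. {\em If $b\ge4$, then $R=\bigoplus_d H^0(S,\mathcal A)_d$.}
\vspace{0.2cm}

{\em Proof}. By Proposition 3 (a) with $B=Z-S$, we have $H^0(S,\mathcal A)_d=\varprojlim (R/I^{(j)})_d$. The space $R_d$ is finite dimensional and $\bigcap_jI^{(j)}=0$. Hence $R_d\cap I^{(j)}=0$ for large $j$. Q.E.D.
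\vspace{0.2cm}

When $\Sigma$ is not of type $A_1$, let $K^0$ be the identity component of $K$ and let $S'$ be a connected component of $P/K^0$. This is a finite \'etale Galois cover of $S$. Let $Z'$ be the normalization of $Z$ in the function field of $S'$. It is a cover of the normalization of $Z$, \'etale in codimension one, so it is a conical symplectic variety. We have $\mathbf C[Z']=H^0(S',\mathcal O_{S'})$.
\vspace{0.2cm}

{\bf Lemma 8}. {\em Assume that $b\ge6$, or that $b\ge4$ and $\Sigma$ is of type $D$ or $E$. Then $H^1(S,\mathcal S_j)=0$ for all $j$. Outside type $A_1$, the pull-back of $\mathcal S_j$ to $S'$ also has vanishing $H^1$.}
\vspace{0.2cm}

{\em Proof}. In type $A_1$ we have $\mathcal S_{2i}=I^i/I^{i+1}$ and $\mathcal S_{2i+1}=0$, and we apply Proposition 3 (b). In the other types it suffices to prove the assertion on $S'$, by the trace map.

In types $D$ and $E$ the pull-back of $\mathcal S_j$ is a trivial bundle. As $Z'$ is affine and Cohen--Macaulay, and $\mathrm{Codim}_{Z'}(Z'-S')\ge4$, we have $H^1(S',\mathcal O_{S'})=0$.

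In type $A_{k-1}$ with $k\ge3$ the pull-back is a sum of line bundles. Let $L$ be one of them. By Lemma 1, a $\mathbf Q$-factorial terminalization of $Z'$ has no exceptional divisors, and it is an isomorphism over $S'$. Extend $L$ to a Weil divisor $M$ on it. The direct image of $L$ on the affine variety $Z'$ is globally generated, so $\mathcal O(M)$ is generated in codimension one. Since $b\ge6$, Lemma 2 gives $H^1(S',L)=0$. Q.E.D.
\vspace{0.2cm}

{\bf Proposition 9}. {\em Under the assumptions of Lemma 8, every thickening $\mathcal B$ of $S$ with the same equivariant bundle $P$ is equivariantly isomorphic to $\mathcal A$. In particular, $R\cong\bigoplus_dH^0(S,\mathcal B)_d$ as graded Poisson algebras.}
\vspace{0.2cm}

{\em Proof}. By Lemma 6 (c), there are a finite affine equivariant \'etale covering $\{U_\alpha\}$ and equivariant isomorphisms $\phi_\alpha:\mathcal A|_{U_\alpha}\to\mathcal B|_{U_\alpha}$ inducing the identity on $P$. By Lemma 6 (b),
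$$\phi_\alpha^{-1}\phi_\beta=\exp\{h_{\alpha\beta},\cdot\}$$
with $h_{\alpha\beta}\in\mathcal F^3$ of degree $l$.

Suppose that all $h_{\alpha\beta}$ lie in $\mathcal F^j$ for some $j\ge3$. Since $\{\mathcal F^j,\mathcal F^j\}\subset\mathcal F^{j+1}$, their classes form a 1-cocycle with values in $\mathcal S_j$. By Lemma 8 it is the coboundary of a cochain, which we may take of degree $l$. Lift this cochain to sections $g_\alpha\in\mathcal F^j(U_\alpha)$ of degree $l$, with $h_{\alpha\beta}\equiv g_\alpha-g_\beta$. Replacing $\phi_\alpha$ by $\phi_\alpha\circ\exp\{g_\alpha,\cdot\}$ moves all $h_{\alpha\beta}$ into $\mathcal F^{j+1}$.

These corrections converge, and the limits glue to an isomorphism $\mathcal A\cong\mathcal B$. The last assertion is Lemma 7. Q.E.D.
\vspace{0.2cm}

We next assume that $\Sigma$ is of type $A_{k-1}$ with $k\ge3$, and that $b\ge6$. Put $x=u^k$, $y=v^k$ and $z=uv$, so that
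$$xy=z^k,\qquad \{x,z\}=kx,\qquad\{y,z\}=-ky.$$
Let $\mathcal A'$ be the pull-back of $\mathcal A$ to $S'$. On $S'$ we use only charts compatible with the reduction of $P$ to $K^0=\mathbf G_m$.
\vspace{0.2cm}

{\bf Lemma 10}. {\em There is an element $h\in H^0(S',\mathcal A')_l$ such that $S'$ is covered by charts in which $h=z$.}
\vspace{0.2cm}

{\em Proof}. The class of $z$ is a global section of $\mathcal S_2$ on $S'$. By Lemma 8 it lifts to a global section $h_0$ of $\mathcal F^2$ of degree $l$.

We put $h_0$ into Birkhoff normal form in each chart. Let $g$ be a term of $h_0$ of order $j\ge3$ with $\{g,z\}=kag$ and $a\ne0$. Then $\exp\{-g/ka,\cdot\}$ removes $g$ modulo $\mathcal F^{j+1}$. Proceeding order by order, we get a chart in which $h_0-z\in z^2\mathcal O(U)[[z]]$.

In such a chart consider the $\mathbf C$-linear operators $\{\cdot,z\}$ and $\{\cdot,h_0-z\}$ on $\mathcal A'/\mathcal F^j$. They commute. The first is diagonalizable with finitely many eigenvalues, and the second is nilpotent. So $\{\cdot,z\}$ is the semisimple part of $\{\cdot,h_0\}$, and it does not depend on the chart. An element of $\mathcal F^2$ is determined by its Hamiltonian derivation. Hence the local functions $z$ glue. Q.E.D.
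\vspace{0.2cm}

{\bf Proposition 11}. {\em Assertion} (iii) {\em of the Main Theorem holds.}
\vspace{0.2cm}

{\em Proof}. Put $R':=\bigoplus_dH^0(S',\mathcal A')_d$. This is a Poisson domain because $S'$ is connected. It is normal: its integral closure is graded, and a homogeneous element of the closure lies in each of the normal rings $\mathcal O(U)[[u,v]]^G$. By Lemma 7, $R$ is the ring of invariants of $\mathrm{Gal}(S'/S)$ in $R'$. Thus $X':=\mathrm{Spec}\,R'$ is finite of degree at most two over $X$. By Lemma 8, $R'\to\mathbf C[Z']$ is surjective. The subvariety $Z'\subset X'$ is Galois stable, so it is the preimage of $Z$.

We shall use the following remark twice. Let $W$ be a normal Poisson variety with a dominant, generically finite Poisson morphism to $X$. The form $\omega$ pulls back to a regular form on a resolution of $W$. On $W_{reg}$ this form is inverse to the regular Poisson bivector, so it is nondegenerate. Hence $W$ is symplectic. In particular $X'$ is symplectic, and $X'\to X$ is \'etale in codimension one.

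By Lemma 10, the derivation $\{\cdot,h/k\}$ acts diagonalizably on each $R'_d$, with integer eigenvalues. Write $R'=\bigoplus_{a\in\mathbf Z}R'_{(a)}$ for the eigenspace decomposition. This defines a Hamiltonian $\mathbf G_m$-action which fixes $Z'$ pointwise. In a chart of Lemma 10, the eigenspace of weight $a$ is $\mathcal O(U)[[z]]\,x^a$ if $a\ge0$, and $\mathcal O(U)[[z]]\,y^{-a}$ if $a\le0$. Define $Q=\bigoplus_aQ_{(a)}\subset R'[h^{-1}]$ by
$$Q_{(a)}:=R'_{(a)}\quad(a\ge0),\qquad Q_{(a)}:=h^{ka}R'_{(a)}\quad(a<0).$$
Since $y=z^k/x$, the homogeneous elements of $Q_{(a)}$ are exactly those homogeneous elements of $R'[h^{-1}]$ which lie in $\mathcal O(U)[[z]]\,x^a$ in every such chart. It follows, as for $R'$, that $Q$ is a normal Poisson domain containing $R'$. It is finitely generated, because $Q_{(\ge0)}$ and $Q_{(\le0)}$ are isomorphic to the finitely generated rings $R'_{(\ge0)}$ and $R'_{(\le0)}$.

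By the remark above, $C:=\mathrm{Spec}\,Q$ is symplectic. It carries a $\mathbf G_m$-action with moment map $h/k$. The kernel of the surjection $R'_{(0)}\to\mathbf C[Z']$ is $hR'_{(0)}$, as one sees in charts. Hence $C/\!/\!/\mathbf G_m=Z'$.

Let $\mathbf G_m$ act on $C\times\Sigma$ with moment map $(h-z)/k$. Then
$$\bigl((Q\otimes\mathbf C[\Sigma])/(h-z)\bigr)^{\mathbf G_m}=\bigoplus_{a\ge0}Q_{(a)}x^a\ \oplus\ \bigoplus_{a>0}Q_{(-a)}y^a .$$
The substitution $x\mapsto1$, $y\mapsto h^k$ identifies this ring with $R'$. After inverting $x$, both kinds of summands consist of elements $fx^a$ with $f\in Q_{(a)}$, and $\{fx^a,f'x^{a'}\}=\{f,f'\}x^{a+a'}$. So the identification preserves the brackets. Q.E.D.
\vspace{0.2cm}

{\bf Lemma 12}. {\em Suppose that $X$ has a crepant projective resolution, and let $T\subset X$ be closed of codimension at least $4$. Then every connected finite normal cover of $X$ which is \'etale over $X-T$ has degree one.}
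\vspace{0.2cm}

{\em Proof}. Let $\pi:Y\to X$ be the resolution. A resolution of a variety with log terminal singularities induces an isomorphism of fundamental groups [Ta]. As $X$ is contractible, $Y$ is simply connected. By Lemma 1, $\pi^{-1}(T)$ contains no divisor, so $Y-\pi^{-1}(T)$ is simply connected as well. The pull-back of the cover to $Y-\pi^{-1}(T)$ is connected and \'etale, hence trivial. Q.E.D.
\vspace{0.2cm}

{\bf Proof of Main Theorem}. Assertion (i) follows from Corollary 4, and (iii) is Proposition 11.

For (ii), the group $K$ is finite and $\Gamma=\mathrm{Gal}(S'/S)$. Let $q:S'\to S$ be the covering map. The sheaf
$$\mathcal B:=\bigl(q_*\mathcal O_{S'}[[u,v]]^G\bigr)^{\Gamma}$$
is a thickening of $S$ with bundle $P$. Since $\mathbf C[Z']$ is non-negatively graded, its homogeneous sections are polynomials in $u,v$. Proposition 9 therefore gives
$$R\cong(\mathbf C[Z']\otimes\mathbf C[\Sigma])^\Gamma .$$

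For (iv), let $X_1$ and $X_2$ both have $b\ge6$, with the same $\Sigma$, $S$ and $P$. Their thickenings are isomorphic by Proposition 9. Applying Lemma 7 to both, we get an isomorphism $X_1\cong X_2$ of graded Poisson varieties.

For (v), consider the cover $Z'\times\Sigma\to X$ in (ii), or $X'\to X$ in (iii). It is \'etale over $X_{reg}$ by purity. It is \'etale over $S$ because its Galois group acts freely on the preimage $S'$ of $S$. By (i), the complement of $X_{reg}\cup S$ has codimension at least $4$. So Lemma 12 applies. Q.E.D.
\vspace{0.2cm}

{\bf Remark 13}. The first assertion of Corollary 4 is local, so it holds on any symplectic variety. For the other assertions one can use the theorem of Xu and Zhuang [X-Z, Theorem 6.2] that every symplectic singularity is formally isomorphic to a conical one; see also [Od]. A formal isomorphism respects the iterated singular loci. Thus the Main Theorem describes the completion of an arbitrary symplectic variety at a point $p\in Z-S$, with $b$ replaced by the codimension of $Z-S$ in $Z$ at $p$. For example, if this codimension exceeds two and $\Sigma$ is of type $D$ or $E$, then $(X,p)$ is formally a finite quotient of a product with $\Sigma$. The Main Theorem itself does not depend on [X-Z] or [Od].
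\vspace{0.2cm}

\begin{center}
{\bf \S 3. Examples}
\end{center}

{\bf Example 14}. The condition $b\ge4$ is necessary in (i) and (ii).

Let $X=\{(p_1,p_2,p_3)\in(\mathbf C^2)^3;\ \sum p_i=0\}/S_3$. Then $Z$ is the birational image of $\mathbf C^2$ under $p\mapsto(p,p,-2p)$, and $b=2$. There are no linear invariants, so the linear functions on $\mathbf C^2$ do not descend to $Z$. Hence $Z$ is not normal.

Next let $X$ be the nilpotent cone of the Lie algebra $E_8$. Its singular locus is the closure $Z$ of the subregular orbit, the slice is of type $E_8$, and $b=2$. Here $K=1$. But $X$ is not $Z\times\Sigma$, because the singular locus of $Z\times\Sigma$ is reducible.
\vspace{0.2cm}

{\bf Example 15}. The condition $b\ge6$ is necessary in (iii) and (iv).

Let $X_1$ be the nilpotent cone of $\mathfrak{sl}_3$. Then $Z$ is the minimal orbit closure, $\Sigma$ is of type $A_2$, and $b=4$. The fundamental group of $(X_1)_{reg}$ has order three, so $X_1$ has no connected double cover that is \'etale in codimension one. The functions of degree $l$ are the linear functions on $\mathfrak{sl}_3$, and no nonzero one acts trivially on $Z$. So the action in (iii) does not exist.

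Let $X_2$ be the quotient of the minimal orbit closure of $\mathfrak{sl}_4$ by conjugation with $\mathrm{diag}(1,1,1,\zeta)$, where $\zeta$ is a primitive cube root of unity. It has the same $Z$ and the same $\Sigma$. For both varieties $P$ is homogeneous under $SL_3\times\mathbf C^*$, and we compare the two bundles at the matrix unit $E_{13}$. In both cases $\mathrm{diag}(t,t^{-2},t)$ acts on the slice coordinates $x,y$ with weights $\pm3$. In both cases the dilation by $t^2$, composed with conjugation by $\mathrm{diag}(t^{-1},1,t)$, acts on them with weight $3$. Thus the two equivariant bundles agree. However, $R_l$ has dimension $8$ for $X_1$ and $9$ for $X_2$.
\vspace{0.2cm}

{\bf Example 16}. There is no analogue of (iii) in type $A_1$. For $n\ge6$, let $X$ be the closure of the nilpotent orbit $[3,1^{n-3}]$ in $\mathfrak{so}_n$. It is resolved by the cotangent bundle of the quadric of dimension $n-2$. Then $Z$ is the minimal orbit closure, $\Sigma$ is of type $A_1$, and $b=2n-6$. As in Example 15, no Hamiltonian $\mathbf G_m$-action commuting with the dilations fixes $Z$ pointwise, except the trivial one. Still, $X$ is determined by $S$ and $P$, according to (iv).
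\vspace{0.2cm}

{\bf Example 17}. Let $O$ be a nilpotent orbit with normal closure in any complex semisimple Lie algebra, and let $O'\subset\bar O$ be an orbit of codimension two. By (i), the closure of $O'$ is normal if and only if it is normal along the orbits of codimension two in it. This criterion needs no case-by-case argument, and it applies in particular to $E_7$ and $E_8$.
\vspace{0.4cm}

\begin{center}
{\bf References}
\end{center}

[A-W] Andreatta, M., Wi\'sniewski, J.: 4-dimensional symplectic contractions, Geom. Dedicata {\bf 168} (2014), 311-337

[Ar 1] Artin, M.: On isolated rational singularities of surfaces, Amer. J. Math. {\bf 88} (1966), 129-136

[Ar 2] Artin, M.: Algebraic approximation of structures over complete local rings, Publ. Math. IHES {\bf 36} (1969), 23-58

[BCHM] Birkar, C., Cascini, P., Hacon, C., McKernan, J.: Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405-468

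[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541-549

[Br] Broer, A.: Normal nilpotent varieties in $F_4$, J. Algebra {\bf 207} (1998), 427-448

[Ka 1] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

[Ka 2] Kaledin, D.: On the coordinate ring of a projective Poisson scheme, Math. Res. Lett. {\bf 13} (2006), 99-107

[Ke] Kebekus, S.: Pull-back morphisms for reflexive differential forms, Adv. Math. {\bf 245} (2013), 78-112

[KMM] Kawamata, Y., Matsuda, K., Matsuki, K.: Introduction to the minimal model problem, Adv. Stud. Pure Math. {\bf 10} (1987), 283-360

[K-M] Koll\'ar, J., Mori, S.: Birational geometry of algebraic varieties, Cambridge Tracts in Math. {\bf 134} (1998)

[K-P] Kraft, H., Procesi, C.: On the geometry of conjugacy classes in classical groups, Comment. Math. Helv. {\bf 57} (1982), 539-602

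[L-L] Li, D., Li, Y.: Isolated symplectic singularities admitting symplectic resolutions, arXiv: 2611.04630

[Li] Lipman, J.: Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IHES {\bf 36} (1969), 195-279

[Na 1] Namikawa, Y.: Deformation theory of singular symplectic $n$-folds, Math. Ann. {\bf 319} (2001), 597-623

[Na 2] Namikawa, Y.: Poisson deformations of affine symplectic varieties, Duke Math. J. {\bf 156} (2011), 51-85

[Na 3] Namikawa, Y.: Poisson deformations and birational geometry, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 339-359

[Od] Odaka, Y.: Symplectic singularity as hyperK\"ahler cone, arXiv: 2610.35510

[So] Sommers, E.: Normality of nilpotent varieties in $E_6$, J. Algebra {\bf 270} (2003), 288-306

[Ta] Takayama, S.: Local simple connectedness of resolutions of log-terminal singularities, Internat. J. Math. {\bf 14} (2003), 825-836

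[Vo] Vorobjev, Y.: Coupling tensors and Poisson geometry near a single symplectic leaf, Banach Center Publ. {\bf 54} (2001), 249-274

[We] Weinstein, A.: The local structure of Poisson manifolds, J. Differential Geom. {\bf 18} (1983), 523-557

[X-Z] Xu, C., Zhuang, Z. (with an appendix by H. Guenancia): Stable degeneration, non-degenerate forms, and Kaledin's conjecture, arXiv: 2606.02401

\end{document}
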